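\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{deff}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\C}{\mathcal{C}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\id}{\mathbf{1}}
\newcommand{\edge}[1]{\xrightarrow{\,#1\,}}

\begin{document}

\title{\bf A short proof of the completeness criterion for the automaton
identities of fixed point operations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Every finite automaton determines an identity for fixed point operations in
cartesian categories. \'Esik proved that the Conway identities and the
identities of a class of automata axiomatize iteration categories exactly
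when each finite simple group divides the monoid of some automaton in the
class, and that the same holds for initially connected automata with an
initial state. We give a short, self-contained proof. The central step, that
the identity of an automaton implies the identity of every group dividing its
monoid, follows from two substitutions into the given identity. We also prove
directly the two facts about group identities on which the criterion depends:
their sufficiency and their independence.
\end{abstract}

\section{Introduction}

A recursive definition is a system of equations, and its meaning is a chosen
solution of that system. The rules for manipulating such solutions are
remarkably insensitive to the model in which the solutions are taken. They are
the laws of \emph{iteration theories} \cite{BEW,Es80,BEbook,SP} or, in the
many-sorted setting used here, of \emph{iteration categories}. These can be
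presented by three basic laws, the Conway identities, and one further identity
$\Gamma(\bQ)$ for each finite automaton $\bQ$. It is natural to ask which of
the automata are needed.

The answer involves the finite simple groups. Conway \cite{Conway} introduced
identities associated with groups for regular expressions, and Krob
\cite{Krob} proved their completeness. \'Esik \cite{Esgroup} extended this to
iteration theories and showed that $\Gamma(\bQ)$ follows from the identities
of the simple groups dividing the monoid $M(\bQ)$. After a partial result in
\cite{Escat}, he proved the converse in \cite{Es15}: $\Gamma(\bQ)$ implies the
identities of these groups. One component of $\Gamma(\bQ)$ already suffices,
provided that all states are accessible from the corresponding state. It
follows that the identities of a class of automata are complete iff every
finite simple group divides one of their monoids.

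The proof in \cite{Es15} is the only earlier one known to us. It treats
separately the addition of a letter acting as the identity, the addition of a
letter acting as a word of length two, and a change of initial state. It then
passes to the identity of $M(\bQ)$, and from there to groups, by quoting
Lemma~11.2, Corollaries~11.3 and~12.2 and Proposition~13.5 of \cite{Esgroup}.
The completeness criterion requires in addition Theorem~16.1 of that paper and
the independence of the group identities.

Our proof quotes none of these results. One calculation, Lemma~\ref{lem-words},
replaces letters by arbitrary nonempty words and moves the initial state at
the same time. A second one, Lemma~\ref{lem-cover}, handles products and
homomorphisms. The theorem of \cite{Es15} then follows in a paragraph, with no
need for an identity letter or for the identity of $M(\bQ)$. The same two
lemmas yield the sufficiency of the simple groups by a short induction,
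without an appeal to the Krohn--Rhodes theorem \cite{KR}. An explicit category
of labelled graphs gives independence.

The theorems are not new, and several ideas are borrowed. Storing auxiliary
values in a power of an object is the device of \cite[Lemmas~4.1
and~4.3]{Es15}, where its use for initial states is related to
\cite[Lemma~4.3]{SP}. Closure properties like those in
Corollary~\ref{cor-closure} go back to \cite{Esgroup}. Induction by removing a
letter that is not a permutation is used by Wilke \cite{Wilke} for temporal
logic, and by Diekert, Kufleitner and Steinberg \cite{DKS} for the
Krohn--Rhodes theorem. Our graph model adapts Conway's independence argument
\cite{Conway} with subsets of a group and an additional infinite element. For
a much finer analysis of the group identities, see \cite{Espower}.

\section{Iteration categories}

We work in a cartesian category with chosen, strictly associative finite
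products. A \emph{dagger operation} assigns a morphism $f^\dagger:C\to A$ to
each $f:A\times C\to A$.

\begin{deff}[\cite{BEbook}]
A \emph{Conway category} is a cartesian category with a dagger operation that
obeys the parameter, double dagger and composition identities
\begin{align*}
(f\circ(\id_A\times g))^\dagger&=f^\dagger\circ g
 &&(f:A\times C\to A,\ g:D\to C),\\
f^{\dagger\dagger}&=(f\circ(\langle\id_A,\id_A\rangle\times\id_C))^\dagger
 &&(f:A\times A\times C\to A),\\
(f\circ\langle g,\pi_2\rangle)^\dagger
 &=f\circ\langle(g\circ\langle f,\pi_2\rangle)^\dagger,\id_C\rangle
 &&(f:B\times C\to A,\ g:A\times C\to B).
\end{align*}
\end{deff}

We denote morphisms by terms in the usual way: variables are projections, and
substitution is composition. The morphism $f^\dagger$ is written
$\mu x.f(x,z)$. The parameter identity says that substitution for $z$ commutes
with $\mu x$, and we use it without mention. \emph{Every morphism may depend
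on further parameters, which we suppress.} The other two identities become
\begin{align}
\mu x.\mu y.f(x,y)&=\mu x.f(x,x),\label{eq-dd}\\
\mu x.f(g(x))&=f(\mu y.g(f(y))).\label{eq-comp}
\end{align}
The case $g(x)=x$ of (\ref{eq-comp}) is the \emph{fixed point identity}
$\mu x.f(x)=f(\mu x.f(x))$. Applying (\ref{eq-dd}) and then (\ref{eq-comp})
gives, for $g:B\to A$ and $h:A\times B\to B$, the \emph{elimination rule}
\begin{equation}\label{eq-elim}
\mu y.h(g(y),y)=\mu y.k(g(y))=k(\mu x.g(k(x))),
\qquad\text{where } k(x)=\mu y.h(x,y).
\end{equation}

For a finite set $I$, \emph{the solution} of a system $x_i=t_i$, $i\in I$,
with unknowns of sort $A$, means $\mu x.(t_i)_{i\in I}$, where $x$ has sort
$A^I$. The order of the unknowns is immaterial, since (\ref{eq-comp}) gives
$\mu x.\pi(f(\pi^{-1}(x)))=\pi(\mu x.f(x))$ for every permutation $\pi$ of the
factors. We call a subsystem \emph{closed} if its right-hand sides contain no
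unknowns other than its own. The following fact is standard.

\begin{lem}\label{lem-sub}
In a Conway category, the solution of a system restricts to the solution of
any closed subsystem.
\end{lem}

\begin{proof}
Let $g:A^I\to A^J$ be the projection onto the unknowns of the subsystem
$x=f(x)$. Write the whole system as $y=h(g(y),y)$, where the $J$-part of
$h(x,y)$ is $f(x)$. In (\ref{eq-elim}) we have $g(k(x))=f(x)$ by the fixed
point identity. So the solution is $k(\mu x.f(x))$, and its $J$-part is
$f(\mu x.f(x))=\mu x.f(x)$.
\end{proof}

An \emph{automaton} $\bQ=(Q,Z,\cdot)$ has a finite nonempty set $Q$ of states,
a finite alphabet $Z$, and an action $(q,a)\mapsto qa$, which we extend to
words. The maps $u^{\bQ}:q\mapsto qu$, $u\in Z^*$, composed from left to
right, form the monoid $M(\bQ)$. A \emph{subautomaton} is given by a nonempty
set of states closed under the action. A \emph{homomorphism} between automata
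over the same alphabet is a map $\theta$ of states with
$\theta(qa)=\theta(q)a$. For $f:A^Z\to A$, let $E(\bQ,f)$ be the system
\[
x_q=f((x_{qa})_{a\in Z}),\qquad q\in Q.
\]

\begin{deff}
The identity $\Gamma(\bQ,q)$ holds in a Conway category if, for all $A$ and
all $f:A^Z\to A$ (with arbitrary parameters), the $q$-component of the
solution of $E(\bQ,f)$ is $\mu x.f(x,\ldots,x)$. The identity $\Gamma(\bQ)$ is
the conjunction of the $\Gamma(\bQ,q)$, $q\in Q$. An \emph{iteration category}
is a Conway category in which every $\Gamma(\bQ)$ holds.
\end{deff}

These are the definitions of \cite{Es15}, except that we allow $Z$ to be
empty. In that case $\Gamma(\bQ)$ follows from the fixed point identity.

\section{Main results}

All groups and monoids below are finite. A group $G$ is regarded as the
automaton $(G,G,\cdot)$, which defines $\Gamma(G)$. A \emph{group in} a
semigroup $M$ is a subsemigroup that is a group, and $G$ \emph{divides} $M$ if
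it is a homomorphic image of a group in $M$. Simple groups are nontrivial. The
pair $(\bQ,q)$ is \emph{initially connected} if $Q=\{qu:u\in Z^*\}$.

Our main object is the following theorem. It contains Theorems~3.2 and~3.4 of
\cite{Es15}.

\begin{thm}\label{thm-main}
Let $\C$ be a Conway category. Suppose that $\C$ satisfies $\Gamma(\bQ)$, or
that it satisfies $\Gamma(\bQ,q)$ with $(\bQ,q)$ initially connected. Then
$\C$ satisfies $\Gamma(G)$ for every group $G$ dividing $M(\bQ)$.
\end{thm}

The completeness criterion, Corollary~\ref{cor-complete}, needs two more
facts. Both are known from \cite{Esgroup} and, for the second, in essence from
\cite{Conway}. We shall prove them as well.

\begin{thm}\label{thm-converse}
If a Conway category satisfies $\Gamma(S)$ for all simple groups $S$ dividing
$M(\bQ)$, then it satisfies $\Gamma(\bQ)$.
\end{thm}

\begin{thm}\label{thm-model}
For each simple group $S$ there is a Conway category in which $\Gamma(S)$
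fails, but $\Gamma(\bQ)$ holds whenever $S$ does not divide $M(\bQ)$.
\end{thm}

For these two theorems we use one familiar fact about semigroups.

\begin{lem}\label{lem-lift}
A homomorphism from a finite semigroup $T$ onto a group $G$ maps some group in
$T$ onto $G$.
\end{lem}

\begin{proof}
Take a minimal subsemigroup $H$ mapping onto $G$. If $e\in H$ is idempotent,
then $eHe$ also maps onto $G$, so $H=eHe$ and $e$ is the unit of $H$. Every
element of $H$ has an idempotent power, and is therefore invertible.
\end{proof}

\section{Proof of the main results}

Fix a Conway category, and call an automaton $\bQ$ \emph{valid} if
$\Gamma(\bQ)$ holds in it.

\begin{lem}\label{lem-words}
Let $\bQ=(Q,Z,\cdot)$, and let $w_b$, $b\in Y$, be finitely many nonempty
words over $Z$. Let $\bQ'$ be the automaton with states $Q$ and alphabet $Y$
in which $b$ acts as $w_b$. Then $\Gamma(\bQ,q)$ implies $\Gamma(\bQ',qu)$ for
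every $u\in Z^*$.
\end{lem}

\begin{proof}
The idea is to let each state $p$ carry copies of the unknowns of the states
$pv$, for all short words $v$. Write $w_b=a_bv_b$ with $a_b\in Z$. Let $W$
consist of all words over $Z$ up to some length, chosen so that $W$ contains
$u$ and every $v_b$. Given $f:A^Y\to A$, put $B=A^W$ and define $F:B^Z\to B$
by
\[
F(y)_\epsilon=f((y_{a_b,v_b})_{b\in Y}),\qquad
F(y)_{av}=y_{a,v}\quad(a\in Z,\ av\in W).
\]
The system $E(\bQ,F)$ is then
\[
y_{p,\epsilon}=f((y_{pa_b,v_b})_{b\in Y}),\qquad y_{p,av}=y_{pa,v}
\qquad(p\in Q).
\]
It has the form $y=h(g(y),y)$, where
\[
g(y)_p=f((y_{pa_b,v_b})_{b\in Y}),\qquad
h(x,y)_{p,\epsilon}=x_p,\qquad h(x,y)_{p,av}=y_{pa,v}.
\]
For $k(x)=\mu y.h(x,y)$, the fixed point identity and induction on the length
of $v$ give $k(x)_{p,v}=x_{pv}$. Hence $g(k(x))_p=f((x_{pw_b})_{b\in Y})$. By
(\ref{eq-elim}), the solution of $E(\bQ,F)$ is
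\[
y_{p,v}=\xi_{pv},\qquad\text{where $\xi$ is the solution of $E(\bQ',f)$.}
\]
The same calculation with the one-state automaton in place of $\bQ$ shows that
every component of $\mu y.F(y,\ldots,y)$ is $\mu x.f(x,\ldots,x)$. So the
$u$-component of $\Gamma(\bQ,q)$, applied to $F$, states that
$\xi_{qu}=\mu x.f(x,\ldots,x)$.
\end{proof}

Given automata $\bR=(R,Z,\cdot)$ and $\bP=(P,Y,\cdot)$ and a map
$\lambda:P\times Y\to Z$, their \emph{cascade} has states $R\times P$,
alphabet $Y$, and action $(r,p)b=(r\lambda(p,b),pb)$. The direct product is
the case $Y=Z$, $\lambda(p,b)=b$.

\begin{lem}\label{lem-cover}
Suppose that $\bR$ is valid. Let $f_p:A^Y\to A$ for $p\in P$, and let $\xi$ be
the solution of $x_p=f_p((x_{pb})_{b\in Y})$, $p\in P$.
\begin{enumerate}
\item[\rm(a)] For any cascade of $\bR$ and $\bP$, the system
$x_{r,p}=f_p((x_{(r,p)b})_{b\in Y})$ has the solution $x_{r,p}=\xi_p$.
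\item[\rm(b)] If $Y=Z$ and $\theta:\bR\to\bP$ is a homomorphism, the system
$x_r=f_{\theta(r)}((x_{rb})_{b\in Y})$ has the solution $x_r=\xi_{\theta(r)}$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $B=A^P$ and define $F:B^Z\to B$ by
$F(y)_p=f_p((y_{\lambda(p,b),pb})_{b\in Y})$. The system in (a) is
$E(\bR,F)$, and $\xi=\mu y.F(y,\ldots,y)$. Thus (a) is an instance of
$\Gamma(\bR)$. For the direct product, the pairs $(r,\theta(r))$ index a
closed subsystem of the system in (a). This subsystem is the one in (b), so
Lemma~\ref{lem-sub} applies.
\end{proof}

\begin{cor}\label{cor-closure}
Subautomata, cascades and direct products of valid automata are valid. If
$\bR$ is valid and $\theta:\bR\to\bP$ is a homomorphism, then
$\Gamma(\bP,\theta(r))$ holds for all $r\in R$.
\end{cor}

\begin{proof}
Use Lemma~\ref{lem-sub}, and Lemma~\ref{lem-cover} with all $f_p$ equal.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
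Let $\theta$ map a group $H$ in $M(\bQ)$ onto $G$. We may assume that $G$ is
nontrivial, since otherwise the two sides of $\Gamma(G)$ coincide. Then $H$
has an element other than its unit. This element is induced by a nonempty word
$v$, and $v^{|H|}$ induces the unit of $H$. So every element of $H$ is induced
by a nonempty word.

For each $g\in G$ choose $h_g\in H$ with $\theta(h_g)=g$. Let $\bQ'$ have
states $Q$ and alphabet $G$, with $g$ acting as $h_g$. Under either hypothesis
of the theorem, $\bQ'$ is valid by Lemma~\ref{lem-words}. The states of the
direct power $(\bQ')^Q$ are the maps $Q\to Q$, and $g$ acts on them as right
multiplication by $h_g$. Hence $H$ is a subautomaton of this power. Since
$\theta(hh_g)=\theta(h)g$, the map $\theta$ is a homomorphism from this
subautomaton onto the automaton $G$. By Corollary~\ref{cor-closure}, $G$ is
valid.
\end{proof}

We turn to the converse. For $\bQ=(Q,Z,\cdot)$, let $\widehat\bQ$ be the
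automaton with states $M(\bQ)$, alphabet $Z$ and action
$m\cdot a=ma^{\bQ}$. It is a subautomaton of $\bQ^Q$. For each $q\in Q$, the
map $m\mapsto qm$ is a homomorphism $\widehat\bQ\to\bQ$ that sends $1$ to $q$.

\begin{proof}[Proof of Theorem~\ref{thm-converse}]
We first show, by induction on $|G|$, that a group $G$ is valid if its simple
divisors are. This is clear when $G$ is trivial or simple. Otherwise let $N$
be a proper nontrivial normal subgroup, so that $N$ and $G/N$ are valid. Let
$P$ be a set of coset representatives, and write
\[
pg=\lambda(p,g)\,(p*g),\qquad \lambda(p,g)\in N,\quad p*g\in P
\qquad(p\in P,\ g\in G).
\]
The automaton $(P,G,*)$ is a copy of $G/N$ in which $g$ acts as the letter
$Ng$, so it is valid by Lemma~\ref{lem-words}. The map $(n,p)\mapsto np$ is an
isomorphism from the cascade of $N$ and $(P,G,*)$ onto $G$. Hence $G$ is
valid.

For a general $\bQ=(Q,Z,\cdot)$ we use induction on $|Q|$ and, for fixed
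$|Q|$, on $|Z|$. Suppose that all letters act as permutations. Then $M(\bQ)$
is a group, and it is valid by the first part. By Lemma~\ref{lem-words},
$\widehat\bQ$ is valid. The homomorphisms $m\mapsto qm$ and
Corollary~\ref{cor-closure} give $\Gamma(\bQ,q)$ for every $q$.

Otherwise choose $c\in Z$ with $Qc\ne Q$. Put $Y=Z\setminus\{c\}$,
$\bP=(Q,Y,\cdot)$ and $N=M(\bP)$. Since $N$ is a submonoid of $M(\bQ)$, the
automaton $\bP$ is valid by induction, and hence so is $\widehat\bP$. Given
$f:A^Z\to A$, we write its $c$-argument last. Define $g:A^N\to A$ by letting
$g(v)$ be the $1$-component of the solution of
\begin{equation}\label{eq-g}
y_m=f((y_{ma})_{a\in Y},v_m),\qquad m\in N.
\end{equation}
Validity of $\widehat\bP$ gives $g(x,\ldots,x)=\mu y.f(y,\ldots,y,x)$. By
(\ref{eq-dd}),
\[
\alpha:=\mu x.g(x,\ldots,x)=\mu x.f(x,\ldots,x).
\]

Let $\xi$ be the solution of $E(\bQ,f)$. We must show that $\xi_q=\alpha$ for
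all $q$. By (\ref{eq-dd}) again, $\xi=\mu x.\eta(x)$, where $\eta(x)$ is the
solution of
\[
y_p=f((y_{pa})_{a\in Y},x_{pc}),\qquad p\in Q,
\]
with $x$ as a parameter. Apply Lemma~\ref{lem-cover}(b) to this system and the
homomorphism $m\mapsto qm$ from $\widehat\bP$ to $\bP$. The resulting system
is (\ref{eq-g}) with $v_m=x_{qmc}$, so
\[
\eta(x)_q=g((x_{qmc})_{m\in N}).
\]
Thus $\xi$ is the solution of $E(\bR,g)$, where $\bR=(Q,N,*)$ and $q*m=qmc$.

All transitions of $\bR$ end in $Qc$. The subautomaton on $Qc$ has fewer
states than $\bQ$, and its monoid is a quotient of the submonoid $M(\bR)$ of
$M(\bQ)$. By Lemma~\ref{lem-lift}, every group dividing this quotient divides
$M(\bQ)$. So the subautomaton is valid by induction, and Lemma~\ref{lem-sub}
gives $\xi_q=\alpha$ for $q\in Qc$. For arbitrary $q\in Q$, the fixed point
identity now gives
\[
\xi_q=g((\xi_{qmc})_{m\in N})=g(\alpha,\ldots,\alpha)=\alpha.\qedhere
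\]
\end{proof}

It remains to construct, for a simple group $S$, the category $\C_S$ required
by Theorem~\ref{thm-model}. Its objects are finite sets, and their product is
disjoint union. (For strict associativity, use only the sets
$\{1,\ldots,n\}$, $n\ge0$.) A morphism $J\to I$ consists of a set of
\emph{edges} $i\edge{s}j$, with $i\in I$, $s\in S$, $j\in J$, and a set of
\emph{marked} elements of $I$. Edges thus lead from a result to its arguments.

The composite $f\circ g$ has an edge $i\edge{st}k$ whenever $i\edge{s}j$ in
$f$ and $j\edge{t}k$ in $g$. It marks $i$ if $f$ does, or if an edge of $f$
leads from $i$ to an element marked by $g$. Identities and projections have
the edges $i\edge{1}i$ and no marks, and tupling is union. This defines a
cartesian category.

A morphism $f:I\sqcup K\to I$ is a graph on $I\sqcup K$ in which no edge
leaves $K$. The label of a path is the product of the labels of its edges, and
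paths may be empty. Call a vertex \emph{full} if every element of $S$ labels a
closed path at that vertex. Since $sSt=S$ for $s,t\in S$, all vertices in the
strongly connected component of a full vertex are full. Define
$f^\dagger:K\to I$ as follows:
\begin{itemize}
\item $i\edge{s}k$ is an edge iff some path from $i$ to $k$ has label $s$;
\item $i$ is marked iff it reaches a marked or a full vertex.
\end{itemize}

\begin{lem}\label{lem-conway}
$\C_S$ is a Conway category.
\end{lem}

\begin{proof}
For each identity we combine the given morphisms into one graph $D$. On either
side of the identity, the edges then record the labels of the paths in $D$
that end in the parameter set. So only the marks have to be compared.

For the parameter identity, $D$ is the graph of $f$ with the edges and marks
of $g$ attached. This creates no new closed paths. Both sides mark $i$ iff it
reaches a marked or a full vertex of $D$.

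For the composition identity, with $f:J\sqcup K\to I$ and $g:I\sqcup K\to J$,
let $D$ be the union of $f$ and $g$ on $I\sqcup J\sqcup K$. The left side
marks $i$ iff it reaches a marked vertex or a full vertex in $I$. The right
side marks $i$ iff it reaches a marked vertex or a full vertex in $J$. As
$S\ne1$, a full vertex lies on a nonempty closed path. Such a path alternates
between $I$ and $J$, so the two conditions agree.

For the double dagger identity, let $f:I\sqcup I\sqcup K\to I$. Colour the
edges into the first copy of $I$ red and those into the second copy blue, and
identify the two copies to obtain $D$. The right side marks $i$ iff it reaches
a marked or a full vertex of $D$. In the graph of $f^\dagger$, the paths
within $I$ correspond to the paths of $D$ that are empty or end with a blue
edge. Hence $f^{\dagger\dagger}$ marks $i$ iff one of the following holds:
\begin{enumerate}
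\item[(i)] $i$ reaches a marked vertex of $D$;
\item[(ii)] $i$ reaches a vertex that is full using red edges alone;
\item[(iii)] in the graph of $f^\dagger$, $i$ reaches a full vertex.
\end{enumerate}
Each of these implies that the right side marks $i$. Conversely, suppose that
$i$ reaches a full vertex of $D$. If the component of this vertex contains no
blue edge, then (ii) holds. Otherwise take a closed path $\gamma$ in the
component that ends with a blue edge, and let $j$ be its endpoint. Appending
$\gamma$ to a path from $i$ to $j$, and to the closed paths at the full vertex
$j$, proves (iii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-model}]
Let $\bQ=(Q,Z,\cdot)$ and $f:(Z\times I)\sqcup K\to I$. Regard an edge
$i\edge{s}(a,j)$ of $f$ as an edge $i\edge{s}j$ \emph{carrying} the letter
$a$. This gives the graph $D$ of $f(x,\ldots,x)$. The graph $D'$ of
$E(\bQ,f)$ has vertex set $(Q\times I)\sqcup K$. It has an edge
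$(q,i)\edge{s}(qa,j)$ for each edge $i\edge{s}j$ carrying $a$, and an edge
$(q,i)\edge{s}k$ for each edge $i\edge{s}k$ into $K$. It marks $(q,i)$ iff $f$
marks $i$.

Paths from $(q,i)$ project to paths from $i$, and every path from $i$ lifts to
a path from $(q,i)$, with the same label. In particular, full vertices project
to full vertices. So $\Gamma(\bQ)$ holds for $f$ provided that, whenever $j$
is full in $D$, every $(q,j)$ reaches a full vertex of $D'$.

Suppose that $S$ does not divide $M(\bQ)$, and let $j$ be full. Consider the
pairs $(u^{\bQ},s)$ for which some closed path at $j$ carries the word $u$ and
has label $s$. They form a submonoid of $M(\bQ)\times S$ that projects onto
$S$. By Lemma~\ref{lem-lift}, it contains a group $H$ that projects onto $S$.
Let $(e,1)$ be the unit of $H$. The kernel of the first projection on $H$ is
$\{e\}\times N$, where $N$ is normal in $S$. If $N$ were trivial, $H$ would
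embed in $M(\bQ)$, and $S$ would divide $M(\bQ)$. Therefore $N=S$. Thus every
$s\in S$ labels a closed path at $j$ whose word induces $e$. Lifting these
paths and using $e^2=e$, we see that $(q,j)$ reaches $(qe,j)$ and that
$(qe,j)$ is full. Hence $\Gamma(\bQ)$ holds.

Finally, take $\bQ=S$, $I=\{i\}$ and $K=\emptyset$. Let $f$ have the edges
$i\edge{s}(s,i)$, $s\in S$, and no marks. Then $i$ is full in $D$. But $D'$ is
the Cayley graph of $S$, in which every closed path has label $1$. So one side
of $\Gamma(S)$ marks every element and the other marks none.
\end{proof}

\section{Some corollaries}

Let $\cQ$ be a class of automata, or of initially connected pairs $(\bQ,q)$.
Write $\Gamma(\cQ)$ for the corresponding identities, and $\cG(\cQ)$ for the
class of simple groups dividing the monoid of at least one member of $\cQ$.
Theorems~\ref{thm-main} and~\ref{thm-converse} together give Theorems~5.1
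and~5.2 of \cite{Es15}:

\begin{cor}\label{cor-equiv}
In any Conway category, $\Gamma(\cQ)$ holds iff $\Gamma(S)$ holds for all
$S\in\cG(\cQ)$.
\end{cor}

\begin{cor}\label{cor-complete}
An identity $\Gamma(\bP)$ follows from the Conway identities and $\Gamma(\cQ)$
iff every simple divisor of $M(\bP)$ lies in $\cG(\cQ)$. In particular, the
Conway identities and $\Gamma(\cQ)$ are complete for iteration categories iff
$\cG(\cQ)$ contains every finite simple group.
\end{cor}

\begin{proof}
The condition is sufficient by Corollary~\ref{cor-equiv} and
Theorem~\ref{thm-converse}. Suppose that a simple group $S\notin\cG(\cQ)$
divides $M(\bP)$. Then $\C_S$ satisfies $\Gamma(\cQ)$ but not $\Gamma(S)$. By
Theorem~\ref{thm-main}, it does not satisfy $\Gamma(\bP)$. The last assertion
follows because each simple group is isomorphic to the monoid of its own
automaton.
\end{proof}

\begin{remark}
By Corollary~\ref{cor-equiv}, automata with isomorphic monoids have equivalent
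identities. So the extension lemma \cite[Lemma~4.1]{Es15}, including the case
of a letter acting as the identity, is now a consequence of the theorem. If
$(\bQ,q)$ is not initially connected, Lemma~\ref{lem-sub} reduces
$\Gamma(\bQ,q)$ to the identity of the part accessible from $q$.
\end{remark}

\section{Conclusion}

The identity of an automaton holds at every object, and in particular at
powers of an object. Taking a power indexed by words lets us replace letters
by words and move the initial state. Taking a power indexed by the states of
another automaton lets us form products and homomorphic images. These two
substitutions lead from an automaton to all groups dividing its monoid. An
induction on states and letters leads back, and the categories $\C_S$ show
that the simple divisors exactly determine the strength of the identity.

\end{document}
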